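\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SW}{\mathrm{SW}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{condition}[theorem]{Condition}

\begin{document}

\title{Virtual Betti numbers and Kodaira dimension of symplectic 4-manifolds with zero Euler number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
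We prove that a closed symplectic $4$--manifold with zero Euler number and $b^+>1$ is Calabi--Yau if and only if the mod $2$ first Betti numbers of its finite covers are bounded. This is a mod $2$ converse to a theorem of Bauer and Li, and it carries a dichotomy found by Li and Ni for mapping tori over to manifolds with no given fibration. For arbitrary $b^+$, we show that a symplectic $4$--manifold with zero Euler number and amenable fundamental group is Calabi--Yau, unless all its finite covers have the mod $2$ homology of $S^2\times T^2$. The main tool is a rigidity property of Gromov invariants in towers of finite covers.
\end{abstract}

\section{Introduction}

For a closed manifold $M$ and a field $\F$, let
$$vb_1(M;\F)=\sup\left\{b_1(M';\F)\mid M'\to M\text{ is a connected finite cover}\right\}$$
be the {\it virtual first Betti number} with coefficients in $\F$. We omit $\F$ when $\F=\Q$. For a symplectic $4$--manifold $X$ this number is constrained by the Kodaira dimension $\kappa(X)\in\{-\infty,0,1,2\}$. The minimal manifolds with $\kappa=0$ are those whose canonical class $K$ is torsion \cite{L1}, and they are called {\it Calabi--Yau}.

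\begin{theorem}[Bauer \cite{B}, Li \cite{L2}]\label{thm:BL}
If $\kappa(X)=0$, then $vb_1(X)\le4$. If $X$ is Calabi--Yau and $b_1(X)>0$, then the Euler number $\chi(X)$ is zero.
\end{theorem}

In general the first statement has no converse, since there are symplectic homotopy K3 surfaces with $\kappa=1$ \cite{FS}. It does have one for $4$--manifolds which fiber over the circle. Li and Ni \cite{LN} computed $vb_1$ of mapping tori with prime fiber, and their results show that a symplectic manifold of this kind has $\kappa\le0$ exactly when $vb_1$ is finite. Reducible fibers were treated in \cite{Ni}, and other kinds of fibrations in \cite{Bay,FV1,FV2}. These arguments rely on the topology of the fiber and the base, and in the hyperbolic case on Agol's theorem \cite{Agol}.

Mapping tori have $\chi=0$. So does every manifold built from them by Luttinger surgeries and fiber sums along tori. For a general symplectic manifold with $\chi=0$ there is no fibration to work with.

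\begin{question}\label{ques:main}
Do the Betti numbers of finite covers detect the Kodaira dimension of a symplectic $4$--manifold with $\chi=0$?
\end{question}

Manifolds and covers are closed and connected unless we say otherwise. Our first theorem answers the question when $b^+>1$. It makes no assumption on the fundamental group or on $\pi_2$.

\begin{theorem}\label{thm:main}
Let $X$ be a symplectic $4$--manifold with $\chi(X)=0$ and $b^+(X)>1$. There are two cases:
\newline(1) If $\kappa(X)=0$, then $X$ is Calabi--Yau and $vb_1(X;\F_2)=4$;
\newline(2) If $\kappa(X)\ne0$, then $vb_1(X;\F_2)=\infty$.
\end{theorem}

\begin{remark}
The substance of the theorem is (2). Friedl and Vidussi \cite{FV1} conjectured that $vb_1(X;\F_p)\le4$ whenever $K=0$, and the instance of this in (1) follows quickly from formulas of Baraglia \cite{Bar}.
\end{remark}

\begin{cor}\label{cor:group}
Let $X$ be as in Theorem~\ref{thm:main}. Whether $X$ is Calabi--Yau depends only on the profinite completion of $\pi_1(X)$. If it is not, then a finite index subgroup of $\pi_1(X)$ has an infinite quotient with property (T).
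\end{cor}

Our second theorem allows $b^+=1$.

\begin{theorem}\label{thm:amen}
Let $X$ be a symplectic $4$--manifold with $\chi(X)=0$ and amenable fundamental group. Then either $X$ is Calabi--Yau, or every finite cover of $X$ has the mod $2$ homology of $S^2\times T^2$.
\end{theorem}

Both theorems come from the following result. It also describes the one situation in which we leave Question~\ref{ques:main} open.

\begin{theorem}\label{thm:general}
Let $X$ be a symplectic $4$--manifold with $\chi(X)=0$, $\kappa(X)\ge1$ and $vb_1(X;\F_2)<\infty$. Then $vb_1(X)=2$, and on a finite cover $K$ is rationally a nonzero multiple of the cup product of two classes in $H^1$. Moreover, either $vb_1(X;\F_2)=2$ or $\pi_1(X)$ contains a nonabelian free group.
\end{theorem}

The next example shows that covers are needed, and illustrates the proof.

\begin{example}
Remove $S^1\times D^2$ from $S^1\times T^2$ and glue in the trefoil exterior, matching $S^1$ with the meridian and $\partial D^2$ with the longitude. The result $Y$ is a genus two surface bundle. The manifold $S^1\times Y$ has $\kappa=1$ and the cohomology ring of $T^4$. Its Gromov invariants are the coefficients of $1-u+u^2$. Passing to the $3$--fold cyclic cover dual to the fiber cubes the roots, which gives $1+2u+u^2$. The middle coefficient is now even, which cannot happen for a mod $2$ cohomology $4$--torus. Indeed this cover has mod $2$ first Betti number $6$.
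\end{example}

In the example the roots are eigenvalues of a monodromy (see \cite{IP2}). Our main point is that they behave in the same way when there is no monodromy. We prove an identity of Hecke type between the Gromov series of the covers lying under a $(\Z/p)^2$--cover. Combined with a $p$--adic congruence, it shows that far enough up a suitable tower, each further cover just raises the roots to a power. We can therefore move all the roots to $1$ modulo $2$, which makes the middle coefficient even. On the other hand, if $vb_1(X;\F_2)$ is finite and $b^+>1$, then the pro-$2$ completion of $\pi_1(X)$ is analytic of dimension $4$. This provides the tower, and it also forces the middle coefficient to be odd.

The parity of Seiberg--Witten invariants of spin structures was studied by Morgan and Szab\'o \cite{MS}, Ruberman and Strle \cite{RS}, Bauer \cite{B} and Li \cite{L2}, and determined in general by Baraglia \cite{Bar}. Our use of analytic and Golod--Shafarevich groups is modeled on Lubotzky's work in dimension three \cite{Lu}.

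The plan of the paper is the following. Section~\ref{Sect:vb} contains the group theory. In Section~\ref{Sect:Gr}, we write the Gromov series of each finite cover as a product over tori. In Section~\ref{Sect:tower}, we prove the rigidity in towers. In Section~\ref{Sect:proof}, we construct the towers and prove the theorems. Section~\ref{Sect:disc} discusses the remaining case.

\section{Virtual mod 2 Betti number}\label{Sect:vb}

\subsection{Preliminary on finite covers}

Throughout the paper, $X$ is a symplectic $4$--manifold with $\chi(X)=0$. For every finite cover $X'$ and every field $\F$ we have
\begin{equation}\label{eq:b2}
b_2(X';\F)=2b_1(X';\F)-2.
\end{equation}

\begin{lemma}\label{lem:basic}
If $vb_1(X)<\infty$, then every finite cover of $X$ is minimal and has $\sigma=0$, $K^2=0$ and $b^+=b_1-1\ge1$.
\end{lemma}
\begin{proof}
Since $b_2>0$, (\ref{eq:b2}) gives $b_1\ge2$, so there are covers of every degree. Their second Betti numbers are bounded and $\sigma$ is multiplicative, so $\sigma=0$. Hence $b^+=b_1-1$ and $K^2=2\chi+3\sigma=0$. Blowing down a nonminimal cover would give a manifold with the same fundamental group and $\chi=-1$. Its $d$--fold covers would have $2b_1\ge d$, a contradiction.
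\end{proof}

Let $\Pi(X)$ be the pro-$2$ completion of $\pi_1(X)$. An open subgroup $H\subset\Pi(X)$ determines a finite cover $X_H$ with $\Pi(X_H)=H$. The natural map
$$H^i(\Pi(X);\F_2)\to H^i(X;\F_2)$$
is bijective for $i=1$ and injective for $i=2$.

\begin{lemma}\label{lem:GS}
If $vb_1(X;\F_2)=\infty$, then a finite index subgroup of $\pi_1(X)$ has an infinite quotient with property (T). In particular, $\pi_1(X)$ is not amenable.
\end{lemma}
\begin{proof}
Take a cover $X'$ with $d=b_1(X';\F_2)\ge7$. A minimal presentation of $\Pi(X')$ has $d$ generators and $\dim H^2(\Pi(X');\F_2)\le2d-2<d^2/4$ relations. So $\pi_1(X')$ is a Golod--Shafarevich group. By Ershov's theorem \cite{Er}, every such group has an infinite quotient with property (T).
\end{proof}

\subsection{The pro-2 completion}

In the rest of this section we assume $vb_1(X;\F_2)<\infty$. We write $\Z_2$ for the $2$--adic integers.

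We need some facts from \cite{DDMS}. A finitely generated pro-$2$ group $U$ is {\it uniform} if it is torsion-free and $[U,U]\subset\overline{U^4}$. If the open subgroups of a pro-$2$ group have a bounded number of generators, then it has an open normal uniform subgroup $U$, and its {\it dimension} is $\dim H^1(U;\F_2)$. Dimension is additive in extensions and vanishes only for finite groups. The subgroups $U^{2^k}$ are uniform, open, and have trivial intersection. By Lazard's theorem, $H^*(U;\F_2)$ is the exterior algebra on $H^1(U;\F_2)$ (see \cite{SyW}).

\begin{prop}\label{prop:pro2}
The group $\Pi=\Pi(X)$ is either $\Z_2^2$ or torsion-free of dimension $4$. In the second case $H^*(\Pi;\Z/2^j)\cong H^*(X;\Z/2^j)$ for all $j$.
\end{prop}
\begin{proof}
The open subgroups of $\Pi$ need at most $vb_1(X;\F_2)$ generators. Let $U$ be an open normal uniform subgroup, of dimension $m\ge2$. Since $H^2(U;\F_2)$ injects into $H^2(X_U;\F_2)$, (\ref{eq:b2}) gives $\binom m2\le2m-2$, so $m\le4$. If $m=3$, then $H^2(U;\F_2)$ is a $3$--dimensional isotropic subspace of a nondegenerate space of dimension $4$, which is impossible.

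Suppose $m=4$. Then $H^2(U;\F_2)=H^2(X_U;\F_2)$. By Poincar\'e duality the top class of $U$ is nonzero on $X_U$, and so $H^*(U;\F_2)\cong H^*(X_U;\F_2)$. The same holds for $U_k=U^{2^k}$. Therefore $\varinjlim_k H^i(X_{U_k};\Z/2^j)=0$ for $i>0$, first for $j=1$ and then for all $j$ by induction. The limit of the spectral sequences of the covers $X_{U_k}\to X$ now gives $H^*(\Pi;\Z/2^j)\cong H^*(X;\Z/2^j)$. In particular $H^5(\Pi;\F_2)=0$. So $\Pi$ has finite cohomological dimension and is torsion-free.

Suppose $m=2$. Then $\Pi$ maps onto $\Z_2^2$ with finite kernel, and $U\cong\Z_2^2$. If the kernel is nontrivial, it contains a central subgroup $C$ of $\Pi$ of order $2$. Let $H=C\times U$, and let $x,y_1,y_2$ be the standard basis of $H^1(H;\F_2)$. By (\ref{eq:b2}), the classes $x^2,xy_1,xy_2,y_1y_2$ form a basis of $H^2(X_H;\F_2)$. We have $y_i^2=0$, and $x^2y_1y_2=Sq^1(xy_1y_2)=0$ because $X_H$ is orientable. So $y_1y_2$ is orthogonal to the whole basis, contradicting Poincar\'e duality.
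\end{proof}

\begin{definition}
We call $X$ {\it stable} if it is spin, $\Pi(X)$ is uniform, and every finite cover has the same $b_1$ and the same $\dim\Pi$ as $X$.
\end{definition}

By (\ref{eq:b2}), every finite covering map onto a stable manifold induces an isomorphism on rational cohomology.

\begin{lemma}\label{lem:stable}
$X$ has a stable finite cover. A cover of odd degree of a stable manifold is stable.
\end{lemma}
\begin{proof}
Both $b_1$ and $\dim\Pi$ are bounded and do not decrease under finite covers. So after passing to a cover, both are maximal and $\Pi(X)$ is uniform. If the dimension is $4$, then $H^*(X;\F_2)$ is an exterior algebra, so $X$ is spin by Wu's formula. If it is $2$, let $y_1,y_2$ be a basis of $H^1(X;\F_2)$. Then $w_2\in(y_1y_2)^{\perp}=\{0,y_1y_2\}$, so a double cover is spin.

If $X'\to X$ has odd degree and $X$ is stable, then $\Pi(X')\to\Pi(X)$ is onto. The kernel is finite since the dimensions agree, and hence trivial by Proposition~\ref{prop:pro2}.
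\end{proof}

\subsection{Solvable quotients}

When $b_1(X)=2$, we write $a\in H^2(X;\Z)$ for the cup product of a basis of $H^1(X;\Z)$. It is defined up to sign, and $a^2=0$.

\begin{lemma}\label{lem:nil}
If $X$ is stable, then there are two cases:
\newline(1) $\dim\Pi(X)=4$, and $\pi_1(X)$ maps onto a torsion-free nilpotent group $\Gamma$ of Hirsch length $4$ so that $H^*(\Gamma;\Q)\cong H^*(X;\Q)$;
\newline(2) $b_1(X)=2$, $a$ is not torsion, and every nilpotent quotient of $\pi_1(X)$ has Hirsch length at most $2$.
\end{lemma}
\begin{proof}
The Hirsch length of a nilpotent quotient is at most $\dim\Pi(X)$. Let $\Gamma$ be a torsion-free nilpotent quotient of maximal Hirsch length $h$. By maximality $b_1(\Gamma)=b_1(X)$.

We claim that $H^2(\Gamma;\Q)\to H^2(X;\Q)$ is injective. Otherwise there is a nonsplit central extension $\Z\to\Gamma'\to\Gamma$ to which $\pi_1(X)\to\Gamma$ lifts. The image of the lift meets $\Z$ nontrivially, so it has Hirsch length $h+1$, a contradiction.

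If $h=4$, then $\Gamma$ is the group of a $4$--dimensional nilmanifold, which has the same Betti numbers as $X$. The map on $H^2$ is bijective, so the map from $X$ to the nilmanifold has nonzero degree, and (1) follows. If $h\le3$, then $H^2(\Gamma;\Q)$ is isotropic in $H^2(X;\Q)$, so $b_2(\Gamma)\le b_1(\Gamma)-1$. This excludes $h=3$, where $b_2(\Gamma)=b_1(\Gamma)$. So $\Gamma=\Z^2$, and (2) follows.
\end{proof}

\begin{lemma}\label{lem:sol}
In Case (2) of Lemma~\ref{lem:nil}, suppose that $\dim\Pi(X)=4$ and that $\pi_1(X)$ has no nonabelian free subgroup. Then there are a stable finite cover $X'$ and an epimorphism
$$\pi_1(X')\to\Z^2\rtimes_{\rho}\Z^2,\qquad\rho\co\Z^2\to SL_2(\Z),$$
such that no $\rho(q)\ne\mathrm{id}$ has eigenvalue $1$, and the induced map from $X'$ to the associated $T^2$--bundle over $T^2$ has nonzero degree.
\end{lemma}
\begin{proof}
Let $W$ be the kernel of $\Pi=\Pi(X)\to\Z_2^2$. Its Lie algebra is the derived algebra of a solvable Lie algebra, so it is nilpotent. It has dimension $2$, so it is abelian. As $\Pi$ is uniform, $W\cong\Z_2^2$, and the action $\rho$ of $\Pi/W$ on $W$ is trivial modulo $4$.

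The group $H^4(\Pi;\Z/2^j)$ consists of the coinvariants of $\det\rho^{-1}$ acting on $\Z/2^j$. By Proposition~\ref{prop:pro2} it is all of $\Z/2^j$, so $\det\rho=1$. Let $\lambda^{\pm1}$ be the eigencharacters of $\rho$ over $\overline\Q_2$. If $\lambda=1$, then $\Pi$ is nilpotent, which is excluded in Case (2). Also $\lambda$ does not take the value $-1$, since $\rho$ is trivial modulo $4$. So $\lambda\ne\lambda^{-1}$, and $\rho$ is diagonalizable.

Let $\Gamma$ be the image of $\pi_1(X)$ in $\Pi$. Put $V=\Gamma\cap W$ and $A=\Gamma/V\cong\Z^2$. Then $V$ is a finitely generated $\Z A$--module and is dense in $W$.

We use the following theorem of Bieri and Strebel \cite{BS}. Let $\Gamma$ be a quotient of a finitely presented group with no nonabelian free subgroup, and let $V$ and $A=\Gamma/V$ be abelian. Then for every nonzero homomorphism $v\co A\to\mathbb R$, some element $\sum n_qq\in\Z A$ acts as the identity on $V$, and $v$ is everywhere positive or everywhere negative on its support. In our situation such an element gives
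$$\sum n_q\lambda(q)=\sum n_q\lambda(q)^{-1}=1.$$
Suppose some $\lambda(q_0)$ is not an algebraic integer. Choose a real valuation $w$ of the field $\Q(\lambda(A))$ with $w(\lambda(q_0))<0$, and take $v=w\circ\lambda$. Then one of the two sums has positive valuation, which is absurd. So all $\lambda(q)$ are algebraic integers, and $V\cong\Z^r$ for some $r\ge2$.

Some $\rho(q)-\mathrm{id}$ is invertible on $V\otimes\Q$, so $H^2(A;V)$ is finite. Hence $\Gamma$ has a finite index subgroup $\Gamma'=V\rtimes\Z^2$ in which $\Z^2$ acts trivially on $V/4V$. Let $X'$ be the corresponding cover. The pro-$2$ completion of $\Gamma'$ is uniform of dimension $r+2$, and it is a quotient of $\Pi(X')$. By Proposition~\ref{prop:pro2}, $r=2$ and the two groups are equal. So $X'$ is stable. Finally, the top class in $H^*(X';\F_2)$ is a product of one-dimensional classes, and these come from $\Gamma'$. So the map to the torus bundle has odd degree.
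\end{proof}

\section{Gromov series}\label{Sect:Gr}

\subsection{Kodaira dimension and Seiberg--Witten invariants}

A minimal symplectic $4$--manifold with $K^2=0$ has $\kappa=-\infty$, $0$ or $1$ according as $K\cdot[\omega]$ is negative, zero or positive. We identify $H^2$ with $H_2$. Let $\mathfrak s_e$ be the canonical spin$^c$ structure twisted by $e\in H^2(X;\Z)$. Its conjugate is $\mathfrak s_{K-e}$. Put
$$\mathcal E=\{e\in H^2(X;\Z)\mid e^2=K\cdot e=0\}.$$

Assume $vb_1(X)<\infty$, so that $X$ is minimal. By Taubes' theorem \cite{T2}, the Seiberg--Witten invariant $\SW(\mathfrak s_e)$ equals the Gromov invariant $\Gr(e)$. When $b^+=1$ it is taken in the symplectic chamber. We have $\Gr(0)=1$. Since $\chi=\sigma=0$, conjugation and the wall crossing formula \cite{LL1,LL2} give, for $e\in\mathcal E$,
\begin{equation}\label{eq:sym}
\Gr(e)-\Gr(K-e)=\left\{\begin{array}{ll}0&\text{if }b^+>1,\\ \pm\frac12(2e-K)\cdot a&\text{if }b^+=1,\end{array}\right.
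\end{equation}
where the sign does not depend on $e$.

\begin{prop}[Baraglia]\label{prop:parity}
Let $X$ be spin with $\chi=\sigma=0$ and $2\le b_1\le4$. Let $S$ be the sum modulo $2$ of the Seiberg--Witten invariants of the self-conjugate spin$^c$ structures. If $b_1(X;\F_2)>4$, then $S=0$. If $H^*(X;\F_2)$ is an exterior algebra on four generators of degree one, then $S=1$.
\end{prop}
\begin{proof}
Let $y_1,\dots,y_b$ be a basis of $H^1(X;\Z)$. The self-conjugate spin$^c$ structures form an affine space over $H^1(X;\F_2)/\langle y_1,\dots,y_b\rangle$. Theorems 1.1 and 1.6 of \cite{Bar} say that the sum of $\SW$ over any coset of the span of $4-b$ independent classes $z_1,\dots,z_{4-b}$ is
$$\langle y_1\cdots y_b\,z_1\cdots z_{4-b},[X]\rangle\pmod2.$$
In the first case there is an even number of such cosets. In the second case there is one, and the product is nonzero.
\end{proof}

\subsection{A product formula}

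Until the end of Section~\ref{Sect:tower} we impose the following

\begin{condition}\label{cond:main}
$X$ is a finite cover of a stable manifold, $[\omega]$ is rational, and $K\cdot[\omega]>0$.
\end{condition}

Fix a generic compatible almost complex structure $J$ on $X$, and pull it back to all finite covers. For a finite cover $X'$, let $\mathcal T(X')$ be the set of embedded $J$--holomorphic tori of square zero in $X'$.

We recall Taubes' count \cite{T1}; see also \cite{IP1}. For generic $J$, only finitely many tori in $\mathcal T(X)$ have area below a given bound, and all their unbranched covers are nondegenerate. Twisting the normal operator of a torus $T$ by the four real line bundles on $T$ gives four signs, defined by spectral flow. They determine a power series $f_T(x)$, which is a product of integer powers of
$$1-x,\qquad1-x^2,\qquad1-x^4.$$
Since $X$ is minimal, every component $C$ counted by $\Gr(e)$ for $e\in\mathcal E$ has $C^2=g(C)-1\ge0$. As $e^2=0$, all components are tori. Thus $\Gr(e)$ counts sets of disjoint tori $T_i\in\mathcal T(X)$ with multiplicities $m_i$ such that $\sum m_i[T_i]=e$. Such a set is weighted by the product of the coefficients of $x^{m_i}$ in $f_{T_i}$.

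When $b^+=1$, every class in $\mathcal E$ is rationally a multiple of $K$, by the light cone lemma.

\begin{prop}\label{prop:product}
Let $X'$ be a finite cover of $X$.
\newline(1) $\mathcal T(X')$ consists of the components of the preimages of the tori in $\mathcal T(X)$. If $T'$ covers $T$ with odd degree, then $f_{T'}=f_T$.
\newline(2) In the group ring of $H_2(X')/\mathrm{torsion}$, completed with respect to area,
$$\sum_{e\in\mathcal E}\Gr(e)\,t^e=\prod_{T\in\mathcal T(X')}f_T(t^{[T]}).$$
\end{prop}
\begin{proof}
By (\ref{eq:sym}), $\Gr(jK)\ne0$ for some $j\ge1$. So $jK$ is represented by $J$--holomorphic tori of square zero, and $K\cdot C\ge0$ for every $J$--holomorphic curve $C$. For generic $J$ a simple sphere has $K\cdot C<0$. Hence there are no $J$--holomorphic spheres in $X$, or in $X'$.

Consider a nonconstant $J$--holomorphic map from a torus to $X'$ whose class lies in $\mathcal E$. The rational cohomology of $X'$ comes from $X$, so the projected class also lies in $\mathcal E$. The projected map covers a simple curve of genus one, which is embedded by the adjunction formula. So the projected map is an unbranched cover of a torus in $\mathcal T(X)$. This proves the first assertion of (1).

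For an odd degree cover $T'\to T$, the real line bundles on $T'$ are pulled back from $T$. Each of the four operators on $T'$ splits under the deck group into the corresponding operator on $T$ and summands of complex type. The latter have even spectral flow, so $f_{T'}=f_T$. (Compare \cite[Section~4]{IP1}.)

Fix an area bound and let $J'$ be generic on $X'$ and close to $J$. There are no $J$--holomorphic spheres. So by Gromov compactness, an embedded $J'$--holomorphic torus of square zero is close to an unbranched cover of a torus in $\mathcal T(X')$. These covers are nondegenerate, so the only $J'$--holomorphic maps near them are the covers of the perturbed tori. Hence the tori counted for $J'$ correspond to those of $\mathcal T(X')$, with the same signs. Thus the left side of (2) is the part of the right side that comes from pairwise disjoint tori.

If $b^+=1$, all the tori are disjoint by positivity of intersections, and we are done. If $b^+>1$, let $I$ be the rational span of the classes $e\in\mathcal E$ with $\Gr(e)\ne0$. The adjunction inequality \cite{KM} gives $(2e-K)\cdot T=0$ for each such $e$ and each $T\in\mathcal T(X')$. So a torus with class in $I$ is disjoint from all the others. For a ray $\ell\not\subset I$, let $f_{\ell}$ be the product of the factors $f_T(t^{[T]})$ with $[T]\in\ell$. Then the left side of (2) equals
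$$\prod_{[T]\in I}f_T(t^{[T]})\cdot E,\qquad E=\sum_{\{\ell_i\}}\prod_i(f_{\ell_i}-1),$$
where the sum runs over finite sets of mutually orthogonal rays outside $I$. The first factor is invertible and supported in $I$, so $E$ is supported in $I$. If some $f_{\ell}\ne1$, then a term of least area among all the $f_{\ell}-1$ would survive in $E$ and lie outside $I$. So all $f_{\ell}=1$, and (2) follows.
\end{proof}

\subsection{The Gromov polynomial}

A {\it weight} on $X$ is a class $\eta\in H^2(X;\Q)$ such that the numbers $\eta\cdot T$, $T\in\mathcal T(X)$, are positive integers proportional to the areas. Given a weight, put
$$G(u)=\sum_{e\in\mathcal E}\Gr(e)\,u^{\eta\cdot e}=\prod_{T\in\mathcal T(X)}f_T(u^{\eta\cdot T}),\qquad D=\eta\cdot K>0.$$
We say that $F\in\Z[u]$ is {\it reciprocal of degree $d$} if $F(0)=1$ and $u^dF(1/u)=F(u)$.

If $b^+=1$ and $K\cdot a\ne0$, we fix the sign of $a$ by $K\cdot a>0$. Then $a$ is a weight. We put $k(X)=a\cdot b$, where $b$ is the primitive class of $H_2(X)/\mathrm{torsion}$ in the direction of $K$.

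\begin{lemma}\label{lem:poly}
(1) If $b^+>1$ or $K\cdot a=0$, then $G$ is reciprocal of degree $D$.
\newline(2) If $b^+=1$, $K\cdot a>0$ and $\eta=a$, then $(1-u^k)^2G$ is reciprocal of degree $D+2k$ for every positive multiple $k$ of $k(X)$. For large $i$ divisible by $k(X)$, the coefficient of $u^i$ in $G$ is $\pm|\mathrm{Tor}\,H^2(X;\Z)|\,(i-D/2)$.
\newline(3) If $X$ is stable and $\dim\Pi(X)=4$, then $G\not\equiv(1+u)^D\pmod2$.
\end{lemma}
\begin{proof}
Let $g_i$ be the coefficient of $u^i$ in $G$. Then $g_0=1$, and $g_i=0$ for $i<0$. In case (1), (\ref{eq:sym}) gives $g_i=g_{D-i}$. In case (2), $G$ is a series in $u^{k(X)}$, and for $i$ divisible by $k(X)$ we get
$$g_i-g_{D-i}=\pm|\mathrm{Tor}\,H^2(X;\Z)|\,(i-D/2).$$
The right side is linear in $i$, so it is killed by taking second differences. This proves (2) for $k=k(X)$, and hence for its multiples.

For (3), consider the classes $e\in\mathcal E$ with $\eta\cdot e=D/2$. The involution $e\mapsto K-e$ acts on them and preserves $\Gr$; when $b^+=1$ this holds because $2e-K$ is torsion. Its fixed points are the self-conjugate spin$^c$ structures. By Propositions~\ref{prop:pro2} and \ref{prop:parity}, $g_{D/2}$ is odd. But $\binom D{D/2}$ is even for $D>0$.
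\end{proof}

\section{Towers of finite covers}\label{Sect:tower}

\subsection{Markings}

\begin{definition}
Let $\eta$ be a weight on $X$ and let $N$ be odd. A {\it marking of level $N$} is a transitive action of $\pi_1(X)$ on $(\Z/N)^2$ by affine maps with linear parts of determinant $1$, with the following property. For every $T\in\mathcal T(X)$, the group $\pi_1(T)$ acts by translations, and the matrix $C_T$ of these translations in an oriented basis satisfies
$$\det C_T\equiv\eta\cdot T\pmod N.$$
\end{definition}

For $n^2\mid N$, let $X_n$ be the cover of degree $n^2$ defined by the action on $(\Z/n)^2$. Let $\eta_n$ be the pullback of $\eta/n^2$. Then $\eta_n\cdot K=D$ for all $n$.

\begin{lemma}\label{lem:mark}
The class $\eta_n$ is a weight, and $X_n$ has a marking of level $N/n^2$ for which $(X_n)_{n'}=X_{nn'}$. Write the Gromov series of $(X_n,\eta_n)$ as
$$G_n(u)=\prod_{m\ge1}(1-u^m)^{c_m}.$$
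If $p$ is a prime with $(pn)^2\mid N$ and $p^s\mid n$, then $p^s\mid c_m$ whenever $p\mid m$.
\end{lemma}
\begin{proof}
The group $\pi_1(X_n)$ acts transitively on $n(\Z/N)^2\cong(\Z/(N/n))^2$. We reduce this action modulo $N/n^2$.

Let $T\in\mathcal T(X)$, and lift $C_T$ to an integer matrix. After oriented changes of basis it is $\mathrm{diag}(x_1,x_2)$. Put $r_i=\gcd(x_i,n)$. The preimage of $T$ has $r_1r_2$ components $T'$, each of odd degree $n^2/r_1r_2$ over $T$. Up to such changes of basis,
$$C_{T'}=\mathrm{diag}(x_1/r_1,\,x_2/r_2),\qquad\eta_n\cdot T'=\frac{\eta\cdot T}{r_1r_2}.$$
Since $\eta\cdot T\equiv x_1x_2\pmod N$ and $r_1r_2\mid n^2$, the number $\eta_n\cdot T'$ is an integer congruent to $\det C_{T'}$ modulo $N/n^2$. This proves the first assertion.

By Proposition~\ref{prop:product}, $T$ contributes $f_T(u^{\eta_n\cdot T'})^{r_1r_2}$ to $G_n$. As $p$ is odd, this involves a factor $1-u^m$ with $p\mid m$ only if $p\mid\eta_n\cdot T'$. In that case $p$ divides some $x_i/r_i$, and then $p^s\mid r_i$.
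\end{proof}

\subsection{A relation of Hecke type}

For $F\in1+u\Z[[u]]$, define $F^{(n)}$ by
$$F^{(n)}(u^n)=\prod_{\zeta^n=1}F(\zeta u).$$
If $F=\prod(1-\lambda_iu)$, then $F^{(n)}=\prod(1-\lambda_i^nu)$.

Let $p$ be a prime with $(pn)^2\mid N$. The group $\pi_1(X_n)$ acts on the $p(p+1)$ affine lines in $\F_p^2$. This defines a cover $L_{n,p}\to X_n$, which may be disconnected. We will see that the pullback of $\eta_n/p$ is a weight on each component. Let $H_{n,p}$ be the product of the Gromov series of the components.

\begin{lemma}\label{lem:hecke}
$$H_{n,p}(u)\;G_n^{(p)}(u^p)=G_n^{(p)}(u)\;G_n(u)^p\;G_{pn}(u^p).$$
\end{lemma}
\begin{proof}
Let $T\in\mathcal T(X_n)$, $m=\eta_n\cdot T$, and let $r$ be the rank of $C_T$ modulo $p$. Then $r=2$ if and only if $p\nmid m$. The group $\pi_1(T)$ acts on $\F_p^2$ with $p^{2-r}$ orbits of size $p^r$. On the set of lines it has
\begin{itemize}
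\item $p+1$ orbits of size $p$, if $r=2$;
\item $p$ fixed points and $p$ orbits of size $p$, if $r=1$;
\item $p(p+1)$ fixed points, if $r=0$.
\end{itemize}
In particular the weights in $L_{n,p}$ are integers. Write $[j]=f_T(u^j)$. By Proposition~\ref{prop:product} and the form of $f_T$, the torus $T$ contributes the following factors:
$$\begin{array}{c|cccc}
 &G_n&G_n^{(p)}&G_{pn}&H_{n,p}\\ \hline
r=2&[m]&[m]&[m]&[m]^{p+1}\\
r=1&[m]&[m/p]^p&[m/p]^p&[m/p]^p\,[m]^p\\
r=0&[m]&[m/p]^p&[m/p^2]^{p^2}&[m/p]^{p(p+1)}
\end{array}$$
Replacing $u$ by $u^p$ turns $[j]$ into $[pj]$. So in the three rows, both sides of the identity receive $[m]^{p+1}[pm]$, $[m/p]^p[m]^{2p}$ and $[m/p]^{p(p+1)}[m]^p$, respectively.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:padic}
For each prime $p$ and each $d$ there is an integer $s(p,d)$ with the following property. Suppose
$$F=\prod_{i=1}^d(1-\lambda_iu)=\prod_{m\ge1}(1-u^m)^{c_m}$$
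is reciprocal of degree $d$, and $p^{s(p,d)}\mid c_m$ whenever $p\mid m$. Then no two roots of $F\cdot F^{(p)}$ differ by a nontrivial $p$--th root of unity.
\end{lemma}
\begin{proof}
Taking logarithmic derivatives gives $\sum_i\lambda_i^j=\sum_{m\mid j}mc_m$. A divisor of $pj$ which does not divide $j$ is a multiple of $p$. So if $p^s\mid c_m$ for all multiples $m$ of $p$, then
$$\sum_i\lambda_i^{pj}\equiv\sum_i\lambda_i^j\pmod{p^s}\qquad\text{for all }j\ge1.$$

Suppose there are counterexamples with $s\to\infty$. The $\lambda_i$ are units in a fixed finite extension of $\Q_p$, because $\Q_p$ has only finitely many extensions of degree at most $d$. After passing to a subsequence, they converge to units $\mu_i$. Two of the numbers $\mu_i,\mu_i^p$ still differ by a nontrivial $p$--th root of unity. The multisets $\{\mu_i\}$ and $\{\mu_i^p\}$ have the same power sums, so they are equal. Thus the $p$--th power map permutes the $\mu_i$, and they are roots of unity of order prime to $p$. This is a contradiction.
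\end{proof}

For $d\ge1$, define odd numbers
$$\ell=\prod_{i=1}^d(2^i-1),\qquad n_0=\prod_{p\mid\ell}p^{s(p,d)},\qquad\nu(d)=\ell n_0.$$

\begin{prop}\label{prop:rigid}
Let $R=1$, or let $R=(1-u^k)^2$ with $k$ a power of $2$. Put $d=D+\deg R$ and $\nu=\nu(d)$, and suppose $X$ has a marking of level $\nu^2$. Assume that $RG_n$ is reciprocal of degree $d$ for all $n\mid\nu$, and that $R^{p+1}H_{n,p}$ is a polynomial whenever $pn\mid\nu$. Then
$$G_{\nu}\equiv(1+u)^D\pmod2.$$
\end{prop}
\begin{proof}
Put $F_n=RG_n$. For odd $p$ we have $R^{(p)}=R$, so Lemma~\ref{lem:hecke} gives
\begin{equation}\label{eq:hecke}
\big(R^{p+1}H_{n,p}\big)(u)\;F_n^{(p)}(u^p)=F_n^{(p)}(u)\;F_n(u)^p\;F_{pn}(u^p).
\end{equation}

Suppose $n_0\mid n$ and $pn\mid\nu$. We claim that $F_{pn}=F_n^{(p)}$. By Lemma~\ref{lem:mark} and $p\nmid k$, Lemma~\ref{lem:padic} applies to $F_n$. Let $w$ be a root of $F_n^{(p)}$ of multiplicity $j$. The left side of (\ref{eq:hecke}) vanishes to order at least $j$ at each of the $p$ solutions of $x^p=w$. At most one of these solutions is a root of $F_nF_n^{(p)}$. Looking at another one, we see that $F_{pn}$ vanishes at $w$ to order at least $j$. So $F_n^{(p)}$ divides $F_{pn}$. They have the same degree and constant term, and the claim follows.

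Applying the claim to the prime factors of $\ell$ in turn, we get $F_{\nu}=F_{n_0}^{(\ell)}$. Every root of $F_{n_0}$ modulo $2$ is a nonzero element of $\F_{2^i}$ for some $i\le d$, so its $\ell$--th power is $1$. Hence $F_{\nu}\equiv(1+u)^d$. Since $R\equiv(1+u)^{\deg R}$, the proposition follows.
\end{proof}

\section{Construction of the towers}\label{Sect:proof}

Let $X$ be as in Theorem~\ref{thm:general}. By Lemma~\ref{lem:basic}, $X$ is minimal with $K^2=0$, so $K\cdot[\omega]>0$. We perturb $\omega$ to make its class rational, and replace $X$ by a stable cover. Then Condition~\ref{cond:main} holds. We go through the cases of Lemma~\ref{lem:nil}.

\subsection{The nilpotent case}

\begin{prop}\label{prop:A}
Case (1) of Lemma~\ref{lem:nil} does not occur.
\end{prop}
\begin{proof}
The rational class
$$\eta_0=[\omega]-\frac{[\omega]^2}{2K\cdot[\omega]}\,K$$
has square zero and agrees with $[\omega]$ on every torus in $\mathcal T(X)$. Let $\mathfrak g$ be the rational Lie algebra of $\Gamma$. By Nomizu's theorem \cite{No}, $\eta_0$ is represented by a closed form $\xi\in\Lambda^2\mathfrak g^*$. Since $H^4(\mathfrak g)=\Lambda^4\mathfrak g^*$, we have $\xi\wedge\xi=0$. So the kernel of $\xi$ is $2$--dimensional, and it is a subalgebra because $\xi$ is closed. As $\mathfrak g$ is nilpotent, the kernel lies in an ideal of codimension one, and $\xi$ vanishes on this ideal.

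Hence there is an epimorphism $\alpha\co\Gamma\to\Z$ such that $\eta_0$ vanishes on $\Gamma_0=\ker\alpha$. Let $\delta\co H^1(\Gamma_0)\to H^2(\Gamma)$ be the map in the Wang sequence. Then $\eta_0$ is a positive multiple of $\eta=\delta(\zeta)$ for some epimorphism $\zeta\co\Gamma_0\to\Z$. Put $D=\eta\cdot K$, $\nu=\nu(D)$ and $N=\nu^2$.

Let $\Gamma'=\alpha^{-1}(N\Z)$, and let $X'\to X$ be the corresponding $N$--fold cover. Let $\eta'\in H^2(\Gamma';\Z)$ be the image of $\zeta$ in the Wang sequence of $\Gamma'$, regarded as a class on $X'$. Its transfer is $\eta$. The rational cohomology of $X'$ comes from $X$, so $\eta'$ is rationally the pullback of $\eta/N$. Thus $\eta'$ is a weight on $X'$, and $\eta'\cdot K=D$.

An element $g$ with $\alpha(g)=1$ acts unipotently on $H^1(\Gamma_0;\Z)$, which has rank at most $3$. Since $N$ is odd,
$$g^N=1+N(g-1)+\tbinom N2(g-1)^2\equiv1\pmod N.$$
So $\zeta$ modulo $N$ extends to a homomorphism $\zeta'\co\Gamma'\to\Z/N$. With $\alpha'=\alpha/N$ we have $\eta'\equiv\pm\alpha'\cup\zeta'\pmod N$. Therefore the epimorphism $(\alpha',\pm\zeta')\co\Gamma'\to(\Z/N)^2$, acting by translations, is a marking of level $N$ on $X'$.

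If $b^+=1$, then $\Gamma$ is nonabelian with $b_1=2$, so $a$ is torsion. Hence Lemma~\ref{lem:poly}(1) applies to every finite cover of $X$. By Proposition~\ref{prop:rigid} with $R=1$, the Gromov polynomial of $X'_{\nu}$ is congruent to $(1+u)^D$. But $X'_{\nu}$ has odd degree over $X$, so it is stable by Lemma~\ref{lem:stable}. This contradicts Lemma~\ref{lem:poly}(3).
\end{proof}

\subsection{The case $K\cdot a\ne0$}

We now know that $b_1(X)=2$ and $a$ is not torsion.

\begin{prop}\label{prop:B}
$K\cdot a=0$.
\end{prop}
\begin{proof}
Suppose $K\cdot a>0$. A finite index subgroup $\Lambda$ of $H_1(X)/\mathrm{torsion}=\Z^2$ defines a cover $X_{\Lambda}$. Since $b_1(X_{\Lambda})=2$, its class $a_{\Lambda}$ is rationally the pullback of $a/[\Z^2:\Lambda]$. The pairing of $a_{\Lambda}$ with the pullback of $b$ is $k(X)$, so $k(X_{\Lambda})$ divides $k(X)$.

Choose $T\in\mathcal T(X)$. The image $\Lambda_T$ of $\pi_1(T)$ in $\Z^2$ has index $a\cdot T>0$. Choose $\Lambda\supset\Lambda_T$ of odd index in $\Z^2$ such that $[\Lambda:\Lambda_T]$ is a power of $2$. Then $T$ lifts to $X_{\Lambda}$, and $k(X_{\Lambda})$ divides $[\Lambda:\Lambda_T]$. Replacing $X$ by the stable manifold $X_{\Lambda}$, we may assume that $k=k(X)$ is a power of $2$.

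Take $\eta=a$ and $R=(1-u^k)^2$. The map $\pi_1(X)\to\Z^2$ gives a marking of every odd level. The manifolds $X_n$, and the $p+1$ components of $L_{n,p}$, are of the form $X_{\Lambda}$ with weight $a_{\Lambda}$. By Lemma~\ref{lem:poly}(2), the hypotheses of Proposition~\ref{prop:rigid} hold. So a stable cover $X_{\nu}$ has $G_{\nu}\equiv(1+u)^D\pmod2$.

If $\dim\Pi(X)=4$, this contradicts Lemma~\ref{lem:poly}(3). Otherwise $\Pi(X_{\nu})=\Z_2^2$. Then the torsion of $H^2(X_{\nu};\Z)$ has odd order, and the class $a$ of $X_{\nu}$ is nonzero modulo $2$. As $X_{\nu}$ is spin, its intersection form is hyperbolic, so $k(X_{\nu})$ is odd. By Lemma~\ref{lem:poly}(2), $G_{\nu}$ has infinitely many odd coefficients, which is again a contradiction.
\end{proof}

By the light cone lemma, $K$ is now rationally a nonzero multiple of $a$.

\subsection{The Sol case}

\begin{prop}\label{prop:C}
If $\dim\Pi(X)=4$, then $\pi_1(X)$ contains a nonabelian free group.
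\end{prop}
\begin{proof}
Suppose not. Replace $X$ by the cover in Lemma~\ref{lem:sol}, and write the quotient group as $\Gamma=V\rtimes_{\rho}\Z^2$ with $V=\Z^2$. Let $\eta$ be the pullback to $X$ of the class dual to the zero section of the torus bundle. The map to the torus bundle has nonzero degree, so $\eta\cdot a\ne0$. We orient $V$ so that $\eta\cdot K>0$. Then $\eta$ is a weight.

Let $T\in\mathcal T(X)$. Since $\eta\cdot T\ne0$, the group $\pi_1(T)$ injects into $\Gamma$. Since $a\cdot T=0$, its image in $\Gamma/V$ has rank at most one. So it contains a nonzero element of $V$. This element is fixed by $\rho(\pi_1(T))$, and hence $\pi_1(T)\subset V\times\ker\rho$. On this subgroup $\eta$ is the pullback of the orientation class of $V$. Therefore the affine action of $\Gamma$ on $V/NV$ is a marking, for every odd $N$.

Lemma~\ref{lem:poly}(1) applies to all finite covers of $X$. So Proposition~\ref{prop:rigid} with $R=1$ gives a stable cover $X_{\nu}$ with $G_{\nu}\equiv(1+u)^D$, contradicting Lemma~\ref{lem:poly}(3).
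\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Propositions~\ref{prop:A} and \ref{prop:B} give the first assertion. If the stable cover has $\dim\Pi=2$, then by Proposition~\ref{prop:pro2} every finite cover of the original manifold has $\Pi=\Z_2^2$. Thus $vb_1(X;\F_2)=2$. Otherwise Proposition~\ref{prop:C} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:group}]
Suppose $\kappa(X)\ne0$. Since $b^+>1$, we have $\kappa(X)\ge1$. If $vb_1(X;\F_2)$ were finite, then $b_1(X)=b^++1\ge3$ by Lemma~\ref{lem:basic}, contradicting Theorem~\ref{thm:general}.

Suppose $\kappa(X)=0$. By Theorem~\ref{thm:BL} and Lemma~\ref{lem:basic}, every finite cover is minimal, with $\sigma=0$, $3\le b_1\le4$ and $K\cdot[\omega]=0$. If $\Gr(e)\ne0$, then $\Gr(K-e)\ne0$, and neither class has negative area. So both are zero. Thus $K=0$, and the canonical spin$^c$ structure is the only one with nonzero invariant. By Proposition~\ref{prop:parity}, $vb_1(X;\F_2)\le4$. Since $b_1\ge3$, Proposition~\ref{prop:pro2} gives $\dim\Pi(X)=4$, so equality holds.

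The corollary follows from Lemma~\ref{lem:GS} and the fact that $vb_1(X;\F_2)$ is determined by the profinite completion of $\pi_1(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amen}]
By Lemma~\ref{lem:GS}, $vb_1(X;\F_2)<\infty$, so $X$ is minimal. If $\kappa(X)=0$, then $X$ is Calabi--Yau. If $\kappa(X)=-\infty$, then $X$ is an $S^2$--bundle over $T^2$ by \cite{Liu}, and $vb_1(X;\F_2)=2$. If $\kappa(X)\ge1$, then $vb_1(X;\F_2)=2$ by Theorem~\ref{thm:general}, because amenable groups have no nonabelian free subgroups. In the last two cases, (\ref{eq:b2}) shows that every finite cover has the mod $2$ homology of $S^2\times T^2$.
\end{proof}

\section{Discussion on the remaining case}\label{Sect:disc}

We expect that the hypotheses of Theorem~\ref{thm:general} are never satisfied.

\begin{conj}\label{conj:rest}
Every symplectic $4$--manifold with $\chi=0$ and $\kappa\ge1$ has $vb_1(X;\F_2)=\infty$.
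\end{conj}

We have not proved this when $vb_1(X)=2$ and $K$ is proportional to $a$ on a finite cover. Our method needs covers that unwrap the tori of $\mathcal T(X)$ in both directions, at each odd prime dividing $\nu(d)$. When $K$ is proportional to $a$, the covers coming from $H^1(X;\Z)$ do not do this. Lemma~\ref{lem:sol} supplies other covers, but it needs $\dim\Pi(X)=4$, and it uses the absence of free subgroups to show that the eigenvalues $\lambda(q)$ are units.

The prime $2$ enters through Proposition~\ref{prop:parity}. For mapping tori the dichotomy holds over $\Q$ by \cite{LN}, so it is natural to ask the following.

\begin{question}
Does Theorem~\ref{thm:main}(2) hold with rational coefficients?
\end{question}

Applied to $S^1\times Y$, a positive answer would give $vb_1(Y)=\infty$ for every fibered hyperbolic $3$--manifold $Y$, which is a consequence of \cite{Agol}. So a proof would probably need ideas beyond those used here.

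\end{document}
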